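# Exact cutoff laws for high harmonics of interacting bosons in a synthetic electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive cutoff laws for higher harmonic generation in the Bose-Hubbard chain at any integer filling $n$, with estimates that are uniform in the system size. For a slow pulse of peak field $E_0$ acting on a deep Mott insulator, the response up to order $J^{2m}$ in the hopping ends at a sharp frequency $\Omega_m$. We prove that $\Omega_m=m^2U+mE_0$ for $m\le n$, where $U$ is the repulsion, and that $\Omega_m=m(nU+E_0)$ for $m=np(p+1)/2$ and $E_0\ge(np-1)U$. At most finitely many ratios $E_0/U$ are excluded at each order, and we give two-sided bounds in the remaining cases. The doublon-holon law $U+mE_0$ of fermionic Mott insulators therefore fails for bosons. The cutoffs are set by states in which many atoms pile up on one site, and we obtain their emission matrix elements in closed form. We also prove, for every $U/J>0$ and every driving frequency, that the main plateau ends at $E_0[1+o(1)]$ in strong fields. This holds in the superfluid as well as in the insulator.

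## I. Introduction

Matter driven by an intense pulse responds over a plateau of frequencies far above that of the drive. The end of this plateau, the cutoff, identifies the excitation responsible for higher harmonic generation (HHG). In band insulators, transitions between Wannier-Stark states give a sequence of cutoffs that are linear in the field [1].

HHG also occurs in fermionic Mott insulators [2,3]. Using dynamical mean-field theory, Murakami, Eckstein and Werner found strong-field cutoffs at $U+mE_0$. They assigned these to a doublon and a holon recombining across $m$ sites [3]. One-dimensional simulations support the pair picture [4]. Analytical work has used a hierarchy of correlations [5] or the leading order in the hopping [6].

For bosons, Roy, Bera and Saha [7] simulated chains of seven to nine sites at unit filling. They reported a linear cutoff in the insulator and a transparent superfluid. They attributed the harmonics to dipole states [8] and to more widely separated pairs, and they found highly occupied states to be negligible. Later studies address quasiperiodic potentials and selective amplification [9,10]. We know of no proof of a cutoff law for the interacting chain. What are the slopes and intercepts of the bosonic cutoffs? Do they survive in the infinite system? Does a single pair suffice when a site can hold any number of atoms?

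We answer these questions for a class of pulses that includes the one in Ref. [7]. A single pair does not suffice. At unit filling, three hops turn $|111\rangle$ into $|003\rangle$, which emits at up to $3U+3E_0$. A pair separated by three sites costs the same number of hops but reaches only $U+3E_0$. Extended cutoffs from the joint recombination of two electrons are known in atoms [11]. Here the effect involves arbitrarily many particles.

The main difficulty is to show that the many recombination paths, which alternate in sign, do not cancel. At the cutoff all hops point in one direction, and the chain with one-way hopping is integrable [12,13]. This lets us sum the paths exactly.

Section II introduces the model and the hopping expansion. Section III states the two theorems and proves them, and Sec. IV discusses their limits. Appendix A computes the emission matrix element, and Appendix B controls the dependence on system size.

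## II. Model and Methods

### A. Bose-Hubbard Hamiltonian

We place $nL$ bosons on a ring of $L\ge3$ sites, with $n\ge1$ an integer. Setting $\hbar$, the lattice constant and the synthetic charge to one,

$$
H(t)=UD-J\sum_x\left(e^{i\Phi(t)}b_x+e^{-i\Phi(t)}b_x^\dagger\right),\qquad D=\tfrac12\sum_x(n_x-n)^2, \tag{1}
$$

where $b_x=a^\dagger_{x+1}a_x$ and $U,J>0$. The system starts in the ground state of $H(0)$, with $\Phi(0)=0$. By the Perron-Frobenius theorem this state is unique, translation invariant, and positive in the occupation basis. The current per site is

$$
j(t)=-2J\,\mathrm{Im}\left[e^{i\Phi(t)}\langle b_0\rangle_t\right].
$$

### B. Synthetic electric field

We use the slow time $s=\omega t\in[0,s_f]$ and write

$$
\Phi(t)=\varphi(s)/\omega,\qquad E(s)=\varphi'(s)=E_0f(s),\qquad \max|f|=1 .
$$

We assume that $f$ is real analytic on $[0,s_f]$, vanishes at both ends, and has only simple zeros in between. Its zero at $s=0$ has order $q\ge1$. Reflecting the chain if necessary, we take $\max f=1$.

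The $N_c$-cycle pulse $\Phi=A_0\sin^2(s/2N_c)\sin s$ of Ref. [7] has $E_0=\omega A_0$ and $q=2$. The interior zeros of its field are simple because $\varphi'/\varphi=N_c^{-1}\cot(s/2N_c)+\cot s$ has a strictly negative derivative.

A *window* is a real smooth function $w$ with compact support in $(0,s_f)$. The spectrum is

$$
\hat j(\Omega)=\int w(\omega t)\,e^{i\Omega t}j(t)\,dt .
$$

We write $O(\omega^\infty)$ for a quantity that vanishes faster than every power of $\omega$.

### C. Analytical methods

We use the linked-cluster expansion [14]. Give each bond its own hopping $J_x$ and expand the total current in these variables. The coefficient of a monomial is unchanged if the bonds absent from it are cut. If the remaining bonds form several separate chains, the current is a sum over those chains, so the coefficient vanishes. On an open chain, $J_x\to-J_x$ is a gauge transformation, so only even powers occur. Hence, for $L>2m+1$,

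$$
j(t)=\sum_{l=1}^mJ^{2l}j_l(t)+O\big((J/\omega)^{2m+2}\big). \tag{2}
$$

The coefficient $j_l$ is independent of $L$ and comes from open chains of at most $l$ bonds. Appendix B shows that the remainder is uniform in $L$ and $t$, for $J\le\omega$ and small $\omega$.

On an open chain we label a configuration by the net number $g_x$ of atoms moved from site $x$ to site $x+1$. Thus $n_x=n+g_{x-1}-g_x$, and $g=0$ is the Mott configuration. Put $|g|=\sum|g_x|$ and $X(g)=\sum g_x$. Inequalities between configurations are componentwise, and $g<g'$ means $g\le g'$ with $g\ne g'$.

A gauge transformation removes $\Phi$ from the hopping. It gives $g$ the energy and phase

$$
\varepsilon_g(s)=UD(g)+E(s)X(g),\qquad \theta_g(t)=UD(g)\,t+X(g)\Phi(t).
$$

Let $\psi_k(g,t)$ be the coefficient of $\prod_xJ_x^{k_x}$ in the normalized wave function. With $e_x$ the unit vectors,

$$
i\partial_t\psi_k(g)=\varepsilon_g\psi_k(g)-\sum_x\big[(b_x+b_x^\dagger)\psi_{k-e_x}\big](g). \tag{3}
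$$

We have $\psi_k(g)=0$ unless $k_x\ge|g_x|$ for all $x$, because this holds in ground-state perturbation theory and is preserved by Eq. (3). Also $|\psi_k|\le C\omega^{-|k|}$. The total current is $d\langle X\rangle/dt$, so

$$
j_m=\frac{d}{dt}\sum X(g)\,\overline{\psi_{k'}(g)}\,\psi_k(g). \tag{4}
$$

The sum runs over chain lengths, over $g$, and over $|k|+|k'|=2m$ with $k_x+k'_x>0$ on every bond.

**Definition.** Fix $U$, $E_0$ and $f$. The cutoff $\Omega_m$ is the smallest frequency such that $\hat j_l(\Omega)=O(\omega^\infty)$ for all $l\le m$, all windows and all $|\Omega|>\Omega_m$.

## III. Results and discussions

### A. HHG spectrum

Define

$$
m_p=\frac{np(p+1)}2\quad(p=1,2,\dots),\qquad \mu=\min(m,n),\qquad \lambda=nU+\frac{E_0}2+\sqrt{n^2U^2+\frac{E_0^2}4}.
$$

**Theorem 1 (deep Mott insulator).**

(a) For every $m$,
$$\Omega_m\le\min\{m^2U+mE_0,\ m\lambda\}.$$
If $m\le m_p$ and $E_0\ge(np-1)U$, then also $\Omega_m\le m(nU+E_0)$.

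(b) Let $m\le n$ or $m=m_p$. For all but finitely many values of $E_0/U$,
$$\Omega_m\ge m(\mu U+E_0).$$

(c) The full current has these cutoffs, uniformly in $L>2m+1$. Precisely, let $J=\omega^\gamma$ with $\gamma\ge m+q+2$. Then $\hat j(\Omega)=O(J^{2m+2}\omega^{-2m-3})$ for $|\Omega|>\Omega_m$. In the situation of (b), there are windows and frequencies arbitrarily close to $m(\mu U+E_0)$ for which $|\hat j(\Omega)|\ge C^{-1}J^{2m}\omega^{q-1/2}$ along a sequence $\omega\to0$.

Outside the exceptional ratios, (a) and (b) give

$$
\boxed{\;\Omega_m=\begin{cases}m^2U+mE_0, & m\le n,\\[2pt] m\,(nU+E_0), & m=m_p,\ \ E_0\ge(np-1)U.\end{cases}} \tag{5}
$$

For general $m\ge n$, use that $\Omega_m$ is nondecreasing and take the largest $m_p\le m$. For all but countably many $E_0/U$, this gives

$$
\big(m-\sqrt{2nm}-n\big)(nU+E_0)\le\Omega_m\le m\Big(nU+E_0+\frac{n^2U^2}{E_0}\Big). \tag{6}
$$

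The excess over the pair law $U+mE_0$ thus grows in proportion to $m$. At unit filling we find:

| $m$ | Emitting state | Cutoff | Field range | Pair law |
|---|---|---|---|---|
| 1 | $\vert02\rangle$ | $U+E_0$ | any | $U+E_0$ |
| 2 | | at most $U+2E_0$ | $E_0\ge U$ | $U+2E_0$ |
| 3 | $\vert003\rangle$ | $3U+3E_0$ | $E_0\ge U$ | $U+3E_0$ |
| 6 | $\vert0004\rangle$ | $6U+6E_0$ | $E_0\ge2U$ | $U+6E_0$ |

For $n\ge2$ the pair law already fails at $\Omega_2=4U+2E_0$.

The second theorem needs neither small hopping nor a slow drive. It concerns the protocol of Ref. [7], in which only the amplitude is varied. Let $b(t)=e^{iUDt}b_0e^{-iUDt}$, and let $\kappa(t)$ be its expectation in the initial ground state.

**Theorem 2 (arbitrary coupling).** Fix $U,J,\omega>0$, a window, and $0<\delta<1$. As $E_0\to\infty$, the following hold uniformly in $L$.

(a) $j(t)=-2J\,\mathrm{Im}[e^{i\Phi(t)}\kappa(t)]+o(1)$, uniformly during the pulse.

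(b) The weight $\int|\hat j|^2d\Omega$ above $(1+\delta)E_0$ tends to zero. The weight between $(1-\delta)E_0$ and $(1+\delta)E_0$ stays bounded away from zero, provided the window is nonzero at a time where $|f|=1$.

(c) For every $m\ge1$, $|\hat j(\Omega)|\le C_mE_0^{-m}$ whenever $|\Omega|\ge(m+\delta)E_0$.

The main cutoff is therefore asymptotically linear with slope exactly one, in both phases. In particular, the superfluid described by Eq. (1) is not transparent to strong pulses. At $U=0$, part (a) is exact with $\kappa=n$, and it reduces to the familiar single-band response [15].

### B. Excitations in the Mott insulating phase

Call $(g,g')$ an *$m$-pair* if $|g|+|g-g'|+|g'|\le2m$. We first show that only $m$-pairs emit at order $J^{2m}$.

Consider the products $Y=\overline{\psi_{k'}(g')}\psi_k(g)$ with $|k|+|k'|+|g-g'|\le2m$. They include the terms of Eq. (4), and they vanish unless $(g,g')$ is an $m$-pair. By Eq. (3),

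$$
\dot Y=-i\Delta Y+Y_1,\qquad \Delta=\varepsilon_g-\varepsilon_{g'},
$$

where $Y_1$ is a combination of such products with $|k|+|k'|$ lowered by one. If $\Omega\neq\Delta$ on the support of $w$, integration by parts gives

$$
\int we^{i\Omega t}Y\,dt=-\int e^{i\Omega t}\left(\omega w_1'Y+w_1Y_1\right)dt,\qquad w_1=\frac{w}{i(\Omega-\Delta)} .
$$

Each iteration either gains a factor $\omega$ or lowers the degree, and the degree can be lowered at most $2m$ times. Therefore

$$
\Omega_m\le\max|\varepsilon_g-\varepsilon_{g'}|, \tag{7}
$$

where the maximum is over $m$-pairs and $|E|\le E_0$. By reflection and exchange of $g$ with $g'$, it suffices to bound $\Delta$ from above for $E\ge0$.

Let $P$ and $Q$ be the sums of $|g_x|$ over the positive and negative entries of $g$. The $m$-pair condition reads

$$
\sum_x\left[\max(0,g_x,g_x')-\min(0,g_x,g_x')\right]\le m .
$$

It follows that

$$
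P+Q\le m,\qquad X(g)-X(g')\le m-Q. \tag{8}
$$

Since $D(g')\ge0$, we obtain $\Delta\le UD(g)+E_0(m-Q)$. The first bound of Theorem 1(a) now follows from

$$
D(g)=\sum_xg_x^2-\sum_xg_xg_{x+1}\le|g|^2 . \tag{9}
$$

For the other two bounds, regroup $D$ as

$$
D(g)=\sum_{g_x>0}g_x(n-n_x)+\sum_{g_x<0}|g_x|(n-n_{x+1})+\sum_{+-}|g_xg_{x+1}|-\sum_{-+}|g_xg_{x+1}| . \tag{10}
$$

The last two sums run over neighboring entries with the indicated signs. Thus $D(g)\le n|g|+\sum_i\alpha_i\beta_i$, where $(\alpha_i,-\beta_i)$ are the neighboring entries of type $+-$.

Occupations are nonnegative, so $g_x-g_{x-1}\le n$. A run of positive entries ending at the value $\alpha$ therefore has sum at least

$$
\sum_{l\ge0}\max(\alpha-ln,0)\ge\frac{\alpha^2}{2n}.
$$

The same bound holds, in absolute value, for a negative run starting at $-\beta$. Different $i$ belong to different runs, so the Cauchy-Schwarz inequality gives $\sum\alpha_i\beta_i\le2n\sqrt{PQ}$. Hence

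$$
\Delta\le nU\big(\sqrt{m-Q}+\sqrt Q\big)^2+E_0(m-Q)\le m\lambda ,
$$

because $\lambda$ is the largest eigenvalue of this quadratic form in $(\sqrt{m-Q},\sqrt Q)$.

Next let $m\le m_p$. A run ending at $\alpha\ge np$ has sum at least $m_p$, which is impossible if $Q>0$. So $\sum\alpha_i\beta_i\le(np-1)Q$, and

$$
\Delta\le m(nU+E_0)-Q\,[E_0-(np-1)U].
$$

This proves Theorem 1(a).

For the entry $m=2$ of the table, the chain has at most two bonds. The only configuration with $|g|\le2$ and $D>1$ is $|030\rangle$, and it gives $\Delta\le\max(3U,2U+E_0)$. All others give $\Delta\le U+2E_0$, which is the larger bound when $E_0\ge U$.

### C. Mechanism for HHG

Define the *pile-up state* $h$ as follows.

- For $m\le n$, take $h=(m)$ on a single bond.
- For $m=m_p$, take $h=(n,2n,\dots,pn)$. All atoms of $p+1$ sites then occupy the last site.

In both cases $|h|=X(h)=m$ and $D(h)=\mu m$. For $g\ge0$ with $|g|\le m$, Eqs. (9) and (10) give

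$$
D(g)\le\mu|g|. \tag{11}
$$

In particular, $D(g)<D(h)$ for $0\le g<h$.

Choose $s_0$ such that $E(s_0)>0$ is close to $E_0$, $E'(s_0)\ne0$, and $E(s_0)/U$ is irrational. Put $\Omega=\varepsilon_h(s_0)$. Only finitely many integer combinations of $U$ and $E(s)$ occur at order $m$. On a small interval $I$ around $s_0$, distinct combinations have disjoint ranges, and $E>0$, $E'\neq0$. We take a window supported in $I$ with $w(s_0)\ne0$.

On $I$, induction on $|k|$ gives

$$
\psi_k(g,t)=\sum_{g_1}\eta_{k,g,g_1}(s)\,e^{-i\theta_{g_1}(t)}+O(\omega^\infty). \tag{12}
$$

Here $|g_{1x}|+|g_x-g_{1x}|\le k_x$ for every $x$, and all $s$-derivatives of the amplitudes are bounded by a fixed power of $1/\omega$.

Indeed, consider a source $-\eta e^{-i\theta_{g_1}}$ in Eq. (3). If $\varepsilon_g\ne\varepsilon_{g_1}$, it is solved by the amplitude $\eta/(\varepsilon_g-\varepsilon_{g_1})$ plus an asymptotic series in $\omega$. If the two energies are identical, it is solved by $(i/\omega)\int\eta\,ds$. The homogeneous solution adds a constant amplitude with $g_1=g$.

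Insert Eq. (12) in Eq. (4). A term with phase $\theta_{g_1}-\theta_{g_2}$ contributes $O(\omega^\infty)$ at the frequency $\Omega$ unless

$$
X(g_1)-X(g_2)=m,\qquad D(g_1)-D(g_2)=\mu m .
$$

By Eq. (8), this excludes all orders $l<m$, and at order $m$ it forces $g_1\ge0$. Equation (11) then gives $g_2=0$, $|g_1|=m$ and $D(g_1)=\mu m$.

The $2m$ hops are now exhausted, so $k+k'=2g_1$, and $g_1$ is positive on every bond of the chain. For $m\le n$, equality in Eq. (9) allows only one bond. For $m=m_p$, Eq. (10) requires every site but the last to be empty. In both cases $g_1=h$.

The surviving terms have $0\le g\le h$, $k=2h-g$ and $k'=g$. On these configurations introduce the one-way Hamiltonian

$$
H_+=UD+EX-\sum_xb_x .
$$

It is triangular. Let $R$ and $\ell$ be its right and left eigenvectors defined by

$$
H_+R=0,\quad R(0)=1,\qquad \ell H_+=\varepsilon_h\ell,\quad\ell(h)=1 .
$$

They are well defined for $E\ge0$, since $0<\varepsilon_g<\varepsilon_h$ for $0<g<h$. To leading order in $\omega$, the recursion behind Eq. (12) coincides with these eigenvalue equations. Thus

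$$
\eta_{g,g,0}=R(g)+O(\omega),\qquad \eta_{2h-g,g,h}=c(\omega)\,[\ell(g)+O(\omega)],
$$

where the constant $c(\omega)=\eta_{h,h,h}$ is the amplitude of the pile-up state. Stationary phase at $s_0$ gives

$$
|\hat j_m(\Omega)|=|w(s_0)|\sqrt{\frac{2\pi}{m\omega|E'(s_0)|}}\;\Omega\,|F(E(s_0))|\,|c(\omega)|\,[1+O(\omega)]+O(\omega^\infty), \tag{13}
$$

with the emission matrix element $F(E)=\ell XR$.

Appendix A evaluates this alternating sum. For $m\le n$,

$$
F=\sqrt{\frac{(n+m)!}{(n-m)!}}\;\frac{U^{m-1}}{\prod_{i=1}^{2m-1}(E+iU)} . \tag{14}
$$

For $m=m_p$, with $N=n(p+1)$,

$$
F=\sqrt{\frac{N!}{(n!)^{p+1}}}\;\frac{m\,(E+nU)\,(np-1)!\;U^{np-1}}{\prod_{d=1}^p\prod_{i=1}^n(dE+iU)^{p+1-d}\,\big[dE+(N-i)U\big]} . \tag{15}
$$

For example, $|003\rangle$ has $F=3\sqrt6\,U/[2(E+U)^2(E+2U)(2E+U)]$.

Both formulas are strictly positive for $E\ge0$. For $m>1$ and $E>0$ they vanish as $U\to0$, so the joint recombination is an interaction effect.

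### D. Population of the pile-up states

It remains to bound $c(\omega)$ from below.

A *resonance time* is an $s\in(0,s_f)$ at which $\varepsilon_g=\varepsilon_{g'}$ for some $0\le g<g'\le h$. There are finitely many. After excluding finitely many values of $E_0/U$, we have $E'\ne0$ at all of them. For resonances at $E=0$ this is our assumption on $f$.

A *history* is a sequence $0\le g^0<g^1<\dots<g^r=h$, with times $0<s_1<\dots<s_r$ such that $\varepsilon_{g^i}(s_i)=\varepsilon_{g^{i-1}}(s_i)$. Its action is

$$
S=\sum_{i=1}^r\left[U\,\Delta D_i\,s_i+\Delta X_i\,\varphi(s_i)\right],
$$

where $\Delta D_i$ and $\Delta X_i$ are the changes at step $i$. The trivial history has $r=0$ and $S=0$.

**Lemma.** Up to $O(\omega^\infty)$, $c(\omega)$ is a sum over the histories that end before $s_0$. Each contributes $e^{iS/\omega}$ times an asymptotic series in fractional powers of $\omega$. The series of the trivial history depends only on the pulse near $s=0$.

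*Proof.* The amplitudes $\Psi(g)=\psi_g(g)$ with $0\le g\le h$ satisfy $i\dot\Psi=H_+\Psi$. Their initial value is $R_0=R|_{E=0}$. Let $\chi$ be a smooth function that falls from one to zero inside $I$. By Eq. (12),

$$
c=-\int\chi'(s)\,e^{i\theta_h}\Psi(h)\,ds+O(\omega^\infty). \tag{16}
$$

The Dyson series for $\Psi$ is finite. It expresses Eq. (16) as a sum, over $g$ and over increasing paths of $a$ hops from $g$ to $h$, of $R_0(g)$ times positive hopping matrix elements times

$$
\Big(\frac i\omega\Big)^a\int_{0<y_1<\dots<y_a}\chi(y_a)\exp\Big\{\frac i\omega\sum_{l=1}^a\big[Ud_ly_l+\varphi(y_l)\big]\Big\}\,d^ay .
$$

Here $d_l$ is the change of $D$ in hop $l$, and the integral is one if $a=0$.

Insert a fine smooth partition of unity in each variable. Put consecutive variables in one group when their cutoff functions have intersecting supports. The ordering between different groups is then automatic or impossible, so the integral factorizes over groups.

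In each group, use the first time and the successive gaps as variables. Up to an error controlled by the size of the group, the derivative of the phase in any of these variables is the total energy change of the hops that it shifts. A group away from $0$ and from all resonance times is nonstationary in its first variable and contributes $O(\omega^\infty)$.

Now take a group near $s_*$, which is either $0$ or a resonance time. Integrate by parts repeatedly in each variable whose energy change is nonzero at $s_*$. For a gap, this leaves a power series in $\omega$ of boundary terms in which the gap is closed. For the first variable, it leaves $O(\omega^\infty)$ if $s_*>0$, and boundary terms pinned at time zero if $s_*=0$.

The remaining variables $y_i$ are the times of blocks of $X_i\ge1$ hops, and each block is resonant at $s_*$. Their phase is $\sum_iX_i\vartheta(y_i)$, with $\vartheta(y)=\varphi(y)-E(s_*)y$. In a suitable smooth increasing coordinate $z$,

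$$
\vartheta-\vartheta(s_*)=\pm z^d .
$$

Here $d=2$ if $s_*>0$, while $d=q+1$ and $z\ge0$ if $s_*=0$.

The function $\sum X_iz_i^d$ is homogeneous and positive on the ordered cone, away from its vertex. Polar coordinates therefore reduce the integral to one of the form $\int_0^\infty G(\rho)e^{\pm i\rho^d/\omega}d\rho$, with $G$ smooth and compactly supported. Such an integral has a complete expansion in powers of $\omega^{1/d}$, determined by the derivatives of $G$ at zero [16]. The constant phases $\vartheta(s_*)\sum_iX_i$ add up to the action of a history. ∎

**The switch-on term.** The series of the trivial history is obtained from Eq. (16) by letting $\chi$ fall before the first resonance time. Call the result $c_0$. We compute it by superadiabatic iteration [17].

Before the first resonance time, including at $s=0$, the equations

$$
H_+R^\omega=i\omega\,\partial_sR^\omega,\qquad \ell^\omega(H_+-\varepsilon_h)=-i\omega\,\partial_s\ell^\omega
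$$

have power series solutions $R^\omega=R+O(\omega)$ and $\ell^\omega=\ell+O(\omega)$, normalized like $R$ and $\ell$. Explicitly, $R^\omega=\sum_l(i\omega H_+^{-1}\partial_s)^lR$, with the inverse taken on the configurations $g\neq0$.

Both $e^{i\theta_h}\ell^\omega\Psi$ and $e^{i\theta_h}\ell^\omega R^\omega$ are constant up to $O(\omega^\infty)$. Averaging them against $-\chi'$ shows that the first constant is $c_0$ and the second is zero. Hence, to all orders in $\omega$,

$$
c_0=\ell^\omega\,(R_0-R^\omega)\big|_{s=0}.
$$

Since $E$ vanishes to order $q$, at $s=0$ we have

$$
R^\omega-R_0=(i\omega H_+^{-1})^q\,E^{(q)}(0)\,\partial_ER+O(\omega^{q+1}).
$$

Using $H_+\partial_ER=-XR$ and $\varepsilon_h(0)=\mu mU$, we find

$$
c_0=\frac{(i\omega)^q\,E^{(q)}(0)\,F(0)}{(\mu mU)^{q+1}}+O(\omega^{q+1}). \tag{17}
$$

The coefficient is nonzero by Eqs. (14) and (15).

Only another history with $S=0$ could cancel this term. Vary $U$ at fixed $E_0$. Between the excluded ratios, the list of histories in the whole pulse is fixed, and their times vary smoothly. The action is stationary in each time. Putting $\tau_0=0$ and $\tau_i=s_i$ for $i\ge1$, we get

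$$
\frac{dS}{dU}=\sum_{i=1}^r\Delta D_i\,s_i=\sum_{i=1}^r\big[D(h)-D(g^{i-1})\big](\tau_i-\tau_{i-1})>0
$$

for $r\ge1$, by Eq. (11). Each nontrivial action therefore vanishes at most once in each interval. We exclude these finitely many ratios as well. None of the exclusions depends on $s_0$.

After histories with equal action are collected, the expansion of $c$ has a nonzero term of order $\omega^q$. Its lowest nonvanishing order thus has the form $\omega^\beta T(1/\omega)$, where $\beta\le q$ and $T$ is a nonzero finite trigonometric sum. Such a sum has a positive mean square, so

$$
\limsup_{\omega\to0}\,\omega^{-q}|c(\omega)|>0 .
$$

By Eq. (13), $\Omega_m\ge\varepsilon_h(s_0)$. Letting $E(s_0)\to E_0$ proves Theorem 1(b).

Part (c) follows from Eq. (2). Its remainder contributes $O(J^{2m+2}\omega^{-2m-3})$ to $\hat j$, which is $O(J^{2m}\omega^{2q+1})$ for $\gamma\ge m+q+2$. The orders $l<m$ contribute $O(\omega^\infty)$ at the frequency chosen in Sec. III C. ∎

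**Resonant enhancement.** The switch-on term exists at every field strength, but it is small. A much larger term appears if $E$ crosses $-\mu U$ at a time $s_*<s_0$.

At that time $\varepsilon_h=0$, and Eq. (11) gives $\varepsilon_g\le0$ for all $0\le g\le h$. Consider the history that jumps from $0$ to $h$ at $s_*$, and a path that splits into $r$ resonant blocks. In the proof of the lemma, each closed gap gives a factor $-1/|\varepsilon_g|$, and the cone integral has phase $e^{\pm i\pi r/4}$. The leading term of the path is therefore a positive multiple of

$$
(-1)^{m-r}\big(ie^{\pm i\pi/4}\big)^r\omega^{-r/2},\qquad r\ge1 .
$$

The paths with the largest $r$ add in phase. So $\limsup\omega^{1/2}|c|>0$ for every $q$, unless another history has exactly the same action.

Such a coincidence is removed by adding to $\varphi$ an arbitrarily small smooth bump that is constant near $s_*$. The bump shifts each action in proportion to its number of hops at $s_*$, and all other histories have fewer than $m$ hops there. The proof of the lemma still applies to the modified pulse. For generic pulses that cross $-\mu U$, the pile-up states are thus populated resonantly, however gently the pulse starts.

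### E. Strong-field limit

We now prove Theorem 2. The idea is that a rapidly winding phase averages out the hopping, as in dynamic localization [18].

Call an operator *tame* if it acts on boundedly many adjacent sites, changes their occupations by bounded amounts, and has matrix elements bounded by a fixed polynomial in those occupations. Tame operators remain tame under conjugation by $e^{iUDt}$ and under commutators with $D$, $K_+=\sum b_x$ and $K_-=K_+^\dagger$. By Appendix B, their expectations are bounded during the pulse, uniformly in $L$ and $E_0$. They obey

$$
\frac d{dt}\langle O\rangle_t=iU\langle[D,O]\rangle_t-iJ\sum_\pm e^{\pm i\Phi}\langle[K_\pm,O]\rangle_t . \tag{18}
$$

For (a), Eq. (18) gives

$$
\langle b_0\rangle_t-\kappa(t)=-iJ\sum_\pm\int_0^te^{\pm i\Phi(t')}\langle[K_\pm,b(t-t')]\rangle_{t'}\,dt'. \tag{19}
$$

The expectation in the integrand and its $t'$-derivative are uniformly bounded. The primitive $\int_0^te^{\pm i\Phi}$ tends to zero uniformly, because $f$ has finitely many zeros. One integration by parts proves (a).

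For (b), take any sequence with $E_0\to\infty$ and arbitrary $L$. By Appendix B, the functions $\kappa$ are uniformly bounded and analytic in a strip, and $\kappa(0)$ is bounded below. A subsequence therefore converges to an analytic function $\kappa_\infty\not\equiv0$. By (a), the autocorrelation of $wj$ at lag $\tau/E_0$ tends to

$$
2J^2\int w(\omega t)^2|\kappa_\infty(t)|^2\cos[\tau f(\omega t)]\,dt .
$$

By Lévy's continuity theorem, the measure $|\hat j|^2d\Omega/2\pi$, in the variable $\Omega/E_0$, converges weakly. Its limit is the symmetrized distribution of $f(\omega t)$ with weight $2J^2w^2|\kappa_\infty|^2dt$. This limit is supported in $[-1,1]$. It gives positive weight to every neighborhood of $1$, since $\kappa_\infty$ has isolated zeros. This proves (b).

For (c), $\hat j$ is a sum of integrals $\int we^{i(\Omega t+r\Phi)}\langle O\rangle_t\,dt$ with $r=\pm1$ and $O$ tame. While $|r|\le m$, we have $|\Omega+rE|\ge\delta E_0$. An integration by parts then gains a factor $O(1/E_0)$, and by Eq. (18) it changes $r$ by at most one. It can therefore be performed $m$ times. ∎

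## IV. Conclusions

The linear cutoff observed in Ref. [7] holds for arbitrarily long chains. In strong fields the main plateau ends at $E_0$ to leading order, for every $U/J>0$. In the deep Mott insulator the response has a hierarchy of cutoffs, given by Eqs. (5) and (6). Pile-up states are rare, but they emit at the same order in $J$ as separated pairs and at higher frequency. The simplest tests are the cutoff $4U+2E_0$ at filling two and the cutoff $3U+3E_0$ at unit filling.

The results have three limits. Theorem 1 is asymptotic, in the regime $J\ll\omega\ll U,E_0$, so only Theorem 2 covers the values of $U/J$ and $\omega/J$ used in Ref. [7]. Outside the cases in Eq. (5) we have bounds and not exact values, and we have not shown that the constant $\lambda$ is attained. Finally, we use the single-band model, so an experiment must keep the emitted frequencies below the band gap.

## Appendix A: Emission matrix element

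On $M$ sites consider

$$
\mathcal H_M=\sum_{x=1}^M\Big[v_xn_x+\frac U2n_x(n_x-1)\Big]+\sum_{x<M}a_{x+1}^\dagger a_x .
$$

For $v_x=Ex$ this is $H_+$, up to a constant and the sign of the hopping. Neither that sign nor the normalization of the basis affects the ratio $F/R(h)$.

All quantities are rational in the parameters, so we may take $U,v_1,\dots,v_M$ linearly independent over the rationals. The diagonal energies $\mathcal E_\nu$ of different occupation lists $\nu$ are then distinct. Let $R_\nu$ be the eigenvector with leading term $\prod_x(a_x^\dagger)^{\nu_x}|\mathrm{vac}\rangle$.

**Step 1: $a_MR_\nu$ is a linear combination of the $R_{\nu-e_y}$.** We use two entries of the monodromy matrix of the discrete self-trapping chain [12,13], and verify the relations we need. Set $w_x=v_x+Un_x$, $A_0=1$, $B_0=0$, and

$$
A_x=(z-w_x)A_{x-1}-Ua_x^\dagger B_{x-1},\qquad B_x=a_xA_{x-1}+B_{x-1}.
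$$

Then $[a_x,B_x]=0$ and $[a_x,A_x]=-UB_x$. We claim that

$$
[\mathcal H_x,A_x]=0,\qquad [B_x,\mathcal H_x]=zB_x-A_xa_x . \tag{A1}
$$

Write $A,B,a'$ for $A_{x-1},B_{x-1},a_{x-1}$, with $a_0=0$, and $a,w$ for $a_x,w_x$. Assuming the claim at $x-1$,

$$
[B_x,\mathcal H_x]=(zB-Aa')+waA+(Aa'+Un_xB)=zB_x-A_xa,
$$

$$
[\mathcal H_x,A_x]=Ua^\dagger\big[(zB-Aa')-wB-(z-w)B+Aa'\big]=0 .
$$

This proves Eq. (A1).

The operator $A_M$ is triangular with diagonal $\prod_x(z-w_x)$, and it commutes with $\mathcal H_M$. Hence $A_MR_\nu=0$ at each of the $M$ points $z_y=v_y+U\nu_y$. Equation (A1) also reads $[B_M,\mathcal H_M]=(z-U)B_M-a_MA_M$. So $B_M(z_y)R_\nu$ has eigenvalue $\mathcal E_\nu-z_y+U$. It is therefore a multiple of $R_{\nu-e_y}$, and it is zero if $\nu_y=0$.

Finally, $B_M(z)$ is a polynomial of degree $M-1$ with leading coefficient $a_M$. Lagrange interpolation at the points $z_y$ completes the step.

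**Step 2: a product covector.** Put $u_i=u-(i-1)U$, $\sigma_r=u_1+\dots+u_r$ and $\pi_x(z)=\prod_{y<x}(z-v_y)$. For $x_1\le\dots\le x_r$ define

$$
\Lambda_r\,a^\dagger_{x_1}\cdots a^\dagger_{x_r}|\mathrm{vac}\rangle=\prod_{i=1}^r\pi_{x_i}(u_i).
$$

This is a Bethe string. The same model with site-dependent $v_x$ appears in the theory of semi-discrete directed polymers [19].

Suppose that site $x$ holds the atoms $i+1,\dots,i+k$. Hopping from $x$ contributes the factor $k(u_{i+k}-v_x)$, and the diagonal term is $kv_x+Uk(k-1)/2$. Their sum is $u_{i+1}+\dots+u_{i+k}$. Only the hop out of the last site is missing, so

$$
\Lambda_r\mathcal H_M=\sigma_r\Lambda_r-\pi_{M+1}(u_r)\,\Lambda_{r-1}a_M . \tag{A2}
$$

**Step 3: the overlap.** Let $\nu$ contain $N$ atoms, and let $R_{\rm top}$ be the coefficient of $(a_M^\dagger)^N|\mathrm{vac}\rangle$ in $R_\nu$. We claim that

$$
\Lambda_NR_\nu=R_{\rm top}\prod_{x=1}^M\ \prod_{r=\nu_x+1}^N(u_r-v_x). \tag{A3}
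$$

The left side is a polynomial in $u$ of degree at most $N(M-1)$, and its coefficient at that degree is $R_{\rm top}$. It suffices to verify the $N(M-1)$ distinct zeros.

Set $u_r=v_x$. By Eq. (A2), $\Lambda_r$ is then a left eigenvector with eigenvalue $\mathcal E_{re_x}$. It annihilates every $r$-atom $R_{\nu'}$ with $\nu'_x<r$. For $k>r$ atoms and $\nu'_x<r$,

$$
(\sigma_k-\mathcal E_{\nu'})\Lambda_kR_{\nu'}=\pi_{M+1}(u_k)\,\Lambda_{k-1}a_MR_{\nu'},\qquad\sigma_k\ne\mathcal E_{\nu'} .
$$

Step 1 and induction on $k$ give $\Lambda_kR_{\nu'}=0$. Taking $k=N$ proves Eq. (A3).

From now on let every $\nu_x\ge1$. To find $R_{\rm top}$, set $u_{\nu_1}=v_1$. Then only configurations that keep $\nu_1$ atoms on site 1 contribute. The overlap becomes $\prod_{r>\nu_1}(u_r-v_1)$ times the overlap for sites $2,\dots,M$, taken at $u=v_1-U$. Applying Eq. (A3) to both overlaps and iterating gives

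$$
R_{\rm top}=\prod_{y<x}\ \prod_{i=0}^{\nu_y-1}\frac1{v_y+iU-v_x-\nu_xU}. \tag{A4}
$$

**Step 4: the last bond.** At $u_N=v_M$, the covector $\ell$ is $\Lambda_N/\prod_r\pi_M(u_r)$. The definition of $\Lambda_N$ gives $\Lambda_Nn_M=\pi_M(u_N)\Lambda_{N-1}a_M$. Equation (A2) therefore yields

$$
(u_N-v_M)\,\Lambda_Nn_MR_\nu=(\sigma_N-\mathcal E_\nu)\,\Lambda_NR_\nu .
$$

Insert Eq. (A3), cancel the factor $u_N-v_M$, and set $u_N=v_M$. The result is

$$
\frac{\ell\,n_MR_\nu}{R_{\rm top}}=\frac{(\mathcal E_{Ne_M}-\mathcal E_\nu)\,(N-\nu_M-1)!\;U^{N-\nu_M-1}}{\prod_{x<M}\prod_{i=1}^{\nu_x}[v_M-v_x+(N-i)U]} . \tag{A5}
$$

**Step 5: the other bonds do not contribute.** Divide the chain at a bond $x<M-1$. Let $\tilde\Lambda_k$ be the $k$-atom covector of the right part, with $u_k=v_M$. It is a left eigenvector of that part, with eigenvalue $\mathcal E_{ke_M}$, and $\tilde\Lambda_ka^\dagger_{x+1}=\tilde\Lambda_{k-1}$. The vectors $\rho_k=\tilde\Lambda_kR_\nu$ on the left part therefore satisfy

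$$
(\mathcal E_\nu-\mathcal E_{ke_M}-\mathcal H_x)\rho_k=a_x\rho_{k-1},\qquad\rho_{-1}=0 .
$$

The operator on the left is invertible, since only $\mathcal E_\nu$ contains $v_{M-1}$. Hence every $\rho_k$ vanishes.

In the sector with $k$ atoms on the right, $\ell$ is a product of $\tilde\Lambda_k$ and a covector on the left. So $\ell\,g_xR_\nu=0$. Together with $\ell R_\nu=0$, this gives $\ell XR_\nu=\ell\,n_MR_\nu$.

Now set $M=p+1$, $\nu_x=n$ and $v_x=Ex$. Restoring the sign of the hopping and the normalized basis gives $R(h)=(-1)^m\sqrt{N!/(n!)^{p+1}}\,R_{\rm top}$. Equations (A4) and (A5) then give Eq. (15).

For $m\le n$ there is a single path, and its energies $i^2U+iE$ do not depend on $n$. The filling enters $F$ only through the product of hopping matrix elements, which is $\sqrt{(n+m)!/(n-m)!}$. Equation (14) thus follows from the case $n=m$, $p=1$ of Eq. (15).

## Appendix B: Dependence on system size

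The estimates in this appendix are auxiliary. Related occupation bounds appear in Refs. [20–22], and the last part uses a local Schrieffer-Wolff construction [23]. All constants are independent of $L$.

**Occupations in the ground state.** Fix sites $x\ne y$ and integers $\alpha\ge4n$ and $0\le\beta\le n$. Let $\Pi$ project on $n_x=\alpha$, $n_y=\beta$. Let $T$ act on that subspace by moving $\lfloor\alpha/2\rfloor$ atoms from $x$ to $y$, so that $T^\dagger T=\Pi$. This lowers $D$ by at least $\alpha^2/12$.

In the ground state, $\langle T^\dagger[H,T]\rangle\ge0$. Let $K_x$ be the sum of the four hopping terms that touch $x$. The ground state, $T$ and the hopping terms have nonnegative entries, so

$$
\tfrac1{12}U\alpha^2\langle\Pi\rangle\le J\langle\Pi(K_x+K_y)\rangle .
$$

Every configuration has at least $L/(n+1)$ sites with $n_y\le n$. Multiply by $e^\alpha$ and sum over $\alpha$, $\beta$ and $y$. This gives

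$$
U\langle n_x^2e^{n_x}\mathbf 1_{n_x\ge4n}\rangle\le24(n+1)J\max_y\langle e^{n_x}K_y\rangle\le CJ\langle(1+n_x)e^{n_x}\rangle .
$$

The last step uses $2\psi\psi'\le\psi^2+\psi'^2$ for wave-function entries, the inequality $\beta e^\alpha\le\alpha e^\alpha+\beta e^\beta$, and translation invariance. Large occupations on the right can be absorbed on the left. Hence

$$
\langle e^{n_x}\rangle\le C, \tag{B1}
$$

uniformly for bounded $J/U$.

It follows that $\kappa(t)=\langle b_0e^{iUt(n_1-n_0+1)}\rangle$ is analytic and uniformly bounded for $|\mathrm{Im}\,t|<1/(4U)$. The ground-state energy is at least $-2JL\kappa(0)$. A product of two-site ground states has energy $-c\lfloor L/2\rfloor$, with $c>0$. So $\kappa(0)$ is bounded below by a positive constant.

**Occupations during the pulse.** The operator $(1+n_x)^r$ commutes with $D$. Its commutator with the hopping has matrix elements bounded by a polynomial of degree $r$ in the neighboring occupations. Young's inequality and translation invariance give

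$$
\frac d{dt}\langle(1+n_x)^r\rangle_t\le C_rJ\langle(1+n_x)^r\rangle_t .
$$

With Eq. (B1), all moments are bounded for bounded $Jt$, whatever the field. The same is then true of $\|O\psi(t)\|$ for every tame $O$.

**Expansion of the ground state.** We show that the ground-state expectation of a tame operator has an expansion in $J$ to any order, with a remainder uniform in $L$.

Let $|0\rangle$ be the Mott configuration. For another configuration $\sigma$ with $nL$ atoms, let $t_\sigma=|\sigma\rangle\langle n\cdots n|$ act on the sites where $\sigma$ differs from $n$. We construct unitary circuits $W$ of bounded depth and range such that $\langle\sigma|W^\dagger HW|0\rangle=O(J^k)$ for all $\sigma\ne0$.

For $k=1$ take $W=1$. Suppose these matrix elements equal $\alpha_\sigma J^k+O(J^{k+1})$. They are real, and they vanish unless $\sigma$ differs from $|0\rangle$ on a set of bounded diameter. Multiplying $W$ on the right by the gates

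$$
\exp\left[-\frac{J^k\alpha_\sigma\,(t_\sigma-t_\sigma^\dagger)}{UD(\sigma)}\right]
$$

cancels the order $J^k$ and adds only bounded depth.

Each gate differs from the identity by $O(J)$, in finitely many matrix elements on its support. So $W^\dagger HW-UD$ is a sum of local terms, each bounded as a quadratic form by $CJ(1+D_x)$. Here $D_x$ is the part of $D$ on the support of the term.

From each term, subtract the constant and the combination of $t_\sigma+t_\sigma^\dagger$ that reproduce its action on $|0\rangle$. The rest, $V_x$, is Hermitian and annihilates the local Mott configuration. Since $D_x\ge\frac12$ on all other local configurations, $\pm V_x\le CJD_x$. Collecting terms,

$$
W^\dagger HW\ge\langle0|W^\dagger HW|0\rangle+(U-CJ)D-CJ^kL .
$$

For small $J$, the variational principle now gives $\langle D\rangle\le CJ^kL$ in the state $W^\dagger\psi$, where $\psi$ is the ground state. On average over positions, this state differs from $|0\rangle$ on a given bounded neighborhood with probability $O(J^k)$.

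Let $O_x$ be the translates of a tame operator. Both $\|O_x\psi\|$ and $\|O_x^\dagger W|0\rangle\|$ are bounded. Translation invariance and the Cauchy-Schwarz inequality therefore give

$$
\langle\psi|O|\psi\rangle=\frac1L\sum_x\langle0|W^\dagger O_xW|0\rangle+O(J^{k/2}).
$$

Each term on the right involves boundedly many gates, so its derivatives in $J$ are uniformly bounded. Since $k$ is arbitrary, the expansion follows.

**Remainder in Eq. (2).** Iterate the identity (19), which holds for any tame operator in place of $b_0$. After $2m+1$ steps, the remainder in the current is $O(J(Jt)^{2m+1})$, by the moment bound. The earlier terms are time integrals of ground-state expectations of tame operators, and we expand them as above.

For $t\le s_f/\omega$ and $J\le\omega$, this writes $j(t)$ as a polynomial in $J$ of degree at most $2m+1$, plus $O((J/\omega)^{2m+2})$ uniformly in $L$. By uniqueness of Taylor coefficients at fixed $L$ and $\omega$, the polynomial is the one in Eq. (2).
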